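\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[4]

\title{Cross-intersecting families without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suda, Tanaka, and Tokushige showed that stars maximize the product of the measures of two cross-intersecting families under two product measures. We extend their theorem, and its strengthening by Wu and Feng, to measures with dependent coordinates. In particular, the bound holds for any two measures whose conditional inclusion probabilities are at most $1/3$. We also show that either measure in their theorem can be replaced by an arbitrary mixture of product measures with biases at most $1/3$, and that $1/3$ is best possible here. For arbitrary decreasing measures the bound fails, but its analogue for three or more families is true.
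\end{abstract}

\maketitle

\section{Introduction}

Measure versions of the Erd\H{o}s--Ko--Rado theorem \cite{EKR} usually concern a random set whose elements are chosen independently. We ask how much of this independence is needed in the case of two families.

Let $[n]:=\{1,\dots,n\}$. Families $U_1,U_2\subset 2^{[n]}$ are \emph{cross-intersecting} if each member of $U_1$ meets each member of $U_2$. The basic example consists of two copies of a \emph{star} $S_\ell:=\{x\subset[n]:\ell\in x\}$. For probability measures $\mu_1,\mu_2$ on $2^{[n]}$, we denote the marginals by
\[
 p_i^{(\ell)}:=\mu_i(S_\ell),\qquad p_i:=p_i^{(1)}.
\]
For $\bm p\in(0,1)^n$, the \emph{product measure} $\mu_{\bm p}$ includes the elements $\ell\in[n]$ independently, with probabilities (or \emph{biases}) $p^{(\ell)}$. Our starting point is the following extension of a theorem of Fishburn et al.~\cite{FFFLO}.

\begin{thm}[Suda, Tanaka, and Tokushige \cite{STT}]\label{STT}
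Let $\mu_1,\mu_2$ be product measures with $p_1^{(\ell)},p_2^{(\ell)}\le1/2$ for $\ell\ge2$, and suppose that
\begin{equation}\label{common}
 p_i=\max_\ell p_i^{(\ell)}\qquad(i=1,2).
\end{equation}
Then all cross-intersecting $U_1,U_2$ satisfy
\begin{equation}\label{bound}
 \mu_1(U_1)\mu_2(U_2)\le\max_\ell p_1^{(\ell)}p_2^{(\ell)}.
\end{equation}
If $(p_1,p_2)\ne(1/2,1/2)$, then equality holds exactly when $U_1=U_2=S_\ell$ for an $\ell$ attaining the maximum.
\end{thm}

Confirming a corrected form of a conjecture in \cite{STT}, Wu and Feng \cite{WF} proved that \eqref{common} can be dropped when all biases are at most $1/2$.

Inequality \eqref{bound} makes sense for arbitrary measures. Let $\bar p_i^{(\ell)}$ be the largest conditional probability, under $\mu_i$, that $\ell\in x$ given $x\setminus\{\ell\}$. In other words, it is the least $P\ge0$ such that
\begin{equation}\label{cond}
 \mu_i(x\cup\{\ell\})\le P\bigl(\mu_i(x)+\mu_i(x\cup\{\ell\})\bigr)\qquad\text{whenever }\ell\notin x.
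\end{equation}
We call $\ell$ \emph{independent} under $\mu_i$ if the event $\ell\in x$ is independent of $x\setminus\{\ell\}$. Here is our main theorem.

\begin{thm}\label{main}
Let $\mu_1,\mu_2$ be probability measures on $2^{[n]}$. Suppose that each $\ell\in[n]$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\ell$ is independent under both measures, and $p_1^{(\ell)},p_2^{(\ell)}\le1/2$;
\item[(b)] $\bar p_1^{(\ell)},\bar p_2^{(\ell)}\le1/2$ and $\bar p_1^{(\ell)}+\bar p_2^{(\ell)}\le2/3$.
\end{itemize}
Then \eqref{bound} holds for all cross-intersecting $U_1,U_2$.

Suppose further that the right side of \eqref{bound} lies in $(0,1/4)$, and that $\bar p_1^{(\ell)},\bar p_2^{(\ell)}<1/2$ whenever \textup{(a)} fails. Then equality holds if and only if, for some $\ell$ attaining the maximum, each $U_i$ agrees with $S_\ell$ up to a $\mu_i$-null set.
\end{thm}

When every coordinate satisfies (a), this is the inequality of Wu and Feng. Condition (b) requires no independence at all. For instance, take any two nonempty hereditary families $D_1,D_2$, and let $\mu_i(x)$ be proportional to $\lambda_i^{|x|}$ on $D_i$ and zero elsewhere. Then $\bar p_i^{(\ell)}\le\lambda_i/(1+\lambda_i)$. Hence stars are optimal if $\lambda_1,\lambda_2\le1/2$, and also if $\lambda_1=1$ and $\lambda_2\le1/5$.

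The closest earlier results for two non-product measures are due to Borg, and they rely on shifting. He proved \eqref{bound} for the uniform measures on two compressed hereditary families \cite{Borg1}. He also proved it for weights on such families that do not decrease under left shifts and that drop by a fixed factor greater than $8/3$ when a nonempty set is enlarged \cite{Borg2}. Theorem~\ref{main} needs no compression hypothesis.

In Theorem~\ref{main}, a bias $1/2$ on one side allows dependence on the other side only up to the level $1/6$. For \emph{mixtures}, that is, averages of product measures, we find the exact level.

\begin{thm}\label{mixture}
Theorem~\ref{STT}, including the statement on equality, remains true if one or both of $\mu_1,\mu_2$ are replaced by arbitrary mixtures of product measures with biases at most $1/3$, the marginals still satisfying \eqref{common}. The constant $1/3$ cannot be increased.
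\end{thm}

The last assertion comes from the first example below. The second shows that the bound $1/2$ in (b) is also best possible.

\begin{example}\label{ex1}
Let $n=3$, let $\mu_1=(\mu_{(P,\delta,\delta)}+\mu_{(\delta,P,P)})/2$, and let $\mu_2$ be uniform. Then \eqref{common} holds. Put $U_1=S_1\cup(S_2\cap S_3)$ and $U_2=S_1\cap(S_2\cup S_3)$. As $\delta\to0$, the ratio $\mu_1(U_1)\mu_2(U_2)/(p_1p_2)$ tends to $3(1+P)/4$, which exceeds $1$ for $P>1/3$.
\end{example}

\begin{example}\label{ex2}
Let $n=2$ and $\mu_1=\mu_{(P,P)}$. Let $\mu_2$ give a small mass $\delta$ to each of $\{1\},\{2\}$ and the remaining mass to $\emptyset$. For $U_1=S_1\cap S_2$ and $U_2=S_1\cup S_2$, the same ratio is $2P$. Thus \eqref{bound} fails for $P>1/2$, however small the $\bar p_2^{(\ell)}$ are, and uniqueness fails for $P=1/2$.
\end{example}

A measure is \emph{decreasing} if $\mu(x)\ge\mu(y)$ for $x\subset y$, or equivalently if all its conditional probabilities are at most $1/2$. Chang, Liu, and Liu \cite{CLL} recently proved the conjectures of Chv\'atal and Kleitman: under a decreasing measure, some star has the largest measure among intersecting families. See also \cite{EFF}. One might therefore hope that \eqref{bound} holds for any two decreasing measures. This is false, even under \eqref{common}.

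\begin{example}\label{ex3}
Let $n=4$, $U_1=\{12,34\}$, and $U_2=\{13,14,23,24\}$. Let $D_i$ consist of all subsets of members of $U_i$. Define $\mu_i$ on $D_i$ as above, with $\lambda_1=P/(1-P)$ and $\lambda_2=Q/(1-Q)$. Then $\bar p_1^{(\ell)}=P$, $\bar p_2^{(\ell)}=Q$, and
\[
 \frac{\mu_1(U_1)\mu_2(U_2)}{p_1p_2}=\frac{2\lambda_1}{1+\lambda_1}\cdot\frac{4\lambda_2}{1+2\lambda_2}=\frac{8PQ}{1+Q}.
\]
This exceeds $1$ if $P=Q>(1+\sqrt{33})/16=0.4215\ldots$, and also if $P=1/2$ and $Q>1/3$.
\end{example}

So, for $0<Q\le1/6$, the bound \eqref{bound} holds for all measures with $\bar p_1^{(\ell)}\le P$ and $\bar p_2^{(\ell)}\le Q$ if and only if $P\le1/2$. We have not determined the whole region of such pairs $(P,Q)$. On the diagonal, the threshold lies between $1/3$ and $0.4216$. We expect that our examples are the only obstructions.

\begin{conj}
Suppose that $P,Q\le1/2$ and $8PQ\le1+\min\{P,Q\}$. Then \eqref{bound} holds whenever $\bar p_1^{(\ell)}\le P$ and $\bar p_2^{(\ell)}\le Q$ for all $\ell$.
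\end{conj}

With more than two families, all decreasing measures are admissible. (For product measures with constant biases, a larger range is known \cite{CLL2}.)

\begin{thm}\label{three}
Let $r\ge3$, and let $\mu_1,\dots,\mu_r$ be decreasing probability measures on $2^{[n]}$. If $x_1\cap\dots\cap x_r\ne\emptyset$ for all $x_1\in U_1,\dots,x_r\in U_r$, then
\[
 \prod_{i=1}^r\mu_i(U_i)\le\max_\ell\prod_{i=1}^r\mu_i(S_\ell).
\]
\end{thm}

The proof in \cite{STT} uses a tensor product decomposition, which is not available here. Like Wu and Feng, we argue by induction on sections. We remove a coordinate by projection, which preserves the other marginals. Conditioning does not preserve them, so we compare the conditional measure with an auxiliary product measure, and we build this comparison into the induction hypothesis. Section~\ref{sec:scheme} sets up the induction. Sections~\ref{sec:main}, \ref{sec:mixture}, and \ref{sec:three} prove Theorems~\ref{main}, \ref{mixture}, and \ref{three}, respectively.

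\section{An induction scheme for general measures}\label{sec:scheme}

Adding supersets preserves our intersection conditions. It therefore suffices to consider increasing families. In a case of equality, this step changes the families only by null sets.

For an increasing family $A\subset2^{[n]}$, put
\[
 A_0:=\{x\subset[n-1]:x\in A\},\qquad A_1:=\{x\subset[n-1]:x\cup\{n\}\in A\}.
\]
These families are increasing, and $A_0\subset A_1$. If $A,B$ are cross-intersecting, then so are $A_1,B_0$, and so are $A_0,B_1$. All inductions on $n$ start at $n=0$, where one of two cross-intersecting families must be empty.

For a measure $\mu$, let $\mu'$ be the law of $x\setminus\{n\}$. On the remaining coordinates, passing to $\mu'$ preserves the marginals, the inequalities \eqref{cond}, and independence. We write
\begin{align*}
 a&:=\mu_1(A),& a_j&:=\mu_1'(A_j),& e&:=a-a_0,\\
 b&:=\mu_2(B),& b_j&:=\mu_2'(B_j),& f&:=b-b_0.
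\end{align*}

\begin{lem}\label{lem:sections}
Let $\pi$ be a product measure with biases $P^{(\ell)}\ge\bar p_1^{(\ell)}$, and let $A$ be increasing. Then
\[
 0\le e\le P^{(n)}(a_1-a_0),\qquad a\le\pi(A),\qquad e\le p_1^{(n)}\pi'(A_1).
\]
\end{lem}

\begin{proof}
We have $e=\sum_{x\in A_1\setminus A_0}\mu_1(x\cup\{n\})$, so the first assertion follows from \eqref{cond}. It gives $a\le(1-P^{(n)})a_0+P^{(n)}a_1$, and the second assertion follows by induction. The third is trivial if $p_1^{(n)}=0$. Otherwise, the law of $x\setminus\{n\}$ conditioned on $n\in x$ still satisfies \eqref{cond}, and we apply the second assertion to this law and $A_1$.
\end{proof}

For $K\ge0$, let $L_K(a,b):=1-a-b-Kab$. The next lemma yields a Hoffman type bound for product measures, which appears in \cite{WF} as a comparison of odds.

\begin{lem}\label{lem:hoffman}
Let $a_0\le a_1$, $b_0\le b_1$, $p$, and $q$ be numbers in $[0,1]$, and put
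\begin{equation}\label{mix}
 a=(1-p)a_0+pa_1,\qquad b=(1-q)b_0+qb_1.
\end{equation}
If $L_K$ is nonnegative at $(a_1,b_0)$, $(a_0,b_1)$, and $(p,q)$, then
\begin{equation}\label{hoffman}
 L_K(a,b)\ge Kpq(a_1-a_0)(1-b_1+b_0)\ge0.
\end{equation}
Consequently, if $L_K(p^{(\ell)},q^{(\ell)})\ge0$ for all $\ell$, then $L_K(\mu_{\bm p}(A),\mu_{\bm q}(B))\ge0$ for all cross-intersecting $A,B$.
\end{lem}

\begin{proof}
Since $L_K$ is affine in each variable,
\begin{multline*}
 L_K(a,b)=(1-p-q)L_K(a_0,b_0)+pL_K(a_1,b_0)+qL_K(a_0,b_1)\\
 -Kpq(a_1-a_0)(b_1-b_0).
\end{multline*}
Here $1-p-q\ge Kpq$ and $L_K(a_0,b_0)\ge L_K(a_1,b_0)+a_1-a_0$. This proves \eqref{hoffman}, and the last assertion follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix $c\in(0,1/4]$ with $p_1^{(\ell)}p_2^{(\ell)}\le c$ for all $\ell$, and let $A,B$ be increasing and cross-intersecting. It suffices to prove $ab\le c$ for every such $c$, and to examine equality. We call $A,B$ a \emph{star pair} if they agree with the same star up to null sets of $\mu_1,\mu_2$, respectively. Note that if $(a_0,b_0)=(a_1,b_1)$ and $A_0,B_0$ is a star pair, then so is $A,B$.

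We first treat the case where all coordinates satisfy (b). We then add the independent coordinates one at a time.

\subsection{The case when all coordinates satisfy (b)}

Choose $P^{(\ell)},Q^{(\ell)}\in[1/6,1/2]$ with
\[
 P^{(\ell)}\ge\bar p_1^{(\ell)},\qquad Q^{(\ell)}\ge\bar p_2^{(\ell)},\qquad P^{(\ell)}+Q^{(\ell)}=2/3.
\]
If $\bar p_1^{(\ell)},\bar p_2^{(\ell)}<1/2$, then we can and do choose $P^{(\ell)},Q^{(\ell)}<1/2$. Let $\pi_1,\pi_2$ be the product measures with these biases, and put $\alpha:=\pi_1(A)$ and $\beta:=\pi_2(B)$.

\begin{lem}\label{lem:dependent}
We have
\[
 ab\le c\cdot\min\{1,\ 2(1-\alpha),\ 2(1-\beta)\}.
\]
If $ab=c$ and all $P^{(\ell)},Q^{(\ell)}$ are less than $1/2$, then $A,B$ is a star pair.
\end{lem}

We prove all assertions together by induction on $n$. Write $P:=P^{(n)}$, $Q:=Q^{(n)}$, $\alpha_j:=\pi_1'(A_j)$, $\beta_j:=\pi_2'(B_j)$, and
\[
 X:=\frac{ab}{c},\qquad u:=\frac{a_1b_0}{c},\qquad v:=\frac{a_0b_1}{c},\qquad h:=\frac{ef}{c}.
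\]
The induction hypothesis and Lemma~\ref{lem:sections} give
\begin{gather}
 u\le\min\{1,2(1-\alpha_1)\},\qquad v\le\min\{1,2(1-\alpha_0),2(1-\beta_1)\},\label{IH}\\
 e\le P(a_1-a_0),\qquad f\le Q(b_1-b_0),\qquad h\le\alpha_1\beta_1.\label{efh}
\end{gather}

\subsubsection{The bound $X\le1$}

Suppose that $X\ge1$. If $e=0$, then
\[
 c\le ab\le a_0\bigl((1-Q)b_0+Qb_1\bigr)\le a_0b_1\le c.
\]
Hence $X=1$ and $b_0=b_1$, and then $a_1b_0\le c$ forces $a_0=a_1$. The statement on equality follows by induction. The case $f=0$ is symmetric.

Now let $e,f>0$, and put $s:=a_0/e$ and $t:=b_0/f$. Then $X=h(1+s)(1+t)$. By \eqref{efh} and $X\ge1$,
\begin{equation}\label{uv}
 u\ge\frac{t(s+1/P)}{(1+s)(1+t)},\qquad v\ge\frac{s(t+1/Q)}{(1+s)(1+t)}.
\end{equation}
Since $u,v\le1$, we obtain
\begin{equation}\label{st}
 (1-P)t\le P(1+s),\qquad (1-Q)s\le Q(1+t).
\end{equation}
As $1-P-Q=1/3$, these inequalities imply $s\le3Q$ and $t\le3P$.

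By \eqref{IH}, we have $\alpha_1\le1-u/2$ and $\beta_1\le1-v/2$. Thus \eqref{uv} gives $(1+t)\alpha_1\le1+R_1/2$ and $(1+s)\beta_1\le1+R_2/2$, where
\[
 R_1:=t\left(1-\frac{1-P}{P(1+s)}\right),\qquad R_2:=s\left(1-\frac{1-Q}{Q(1+t)}\right).
\]
Using $h\le\alpha_1\beta_1$ and the AM--GM inequality, we get
\begin{equation}\label{amgm}
 2\sqrt X\le(1+t)\alpha_1+(1+s)\beta_1\le2+\frac{R_1+R_2}{2}.
\end{equation}

By symmetry, we may assume in this step that $P\ge Q$. Then $\kappa:=(1-3Q)/(3Q)\ge0$. From $1+t\le1+3P=3(1-Q)$ we get $R_2\le-\kappa s$. On the other hand,
\[
 R_1\le\max\left\{0,\ \frac{P(1+s)}{1-P}-1\right\}\le\kappa s.
\]
The first inequality follows from \eqref{st}. The second holds on $[0,3Q]$, because the middle expression is convex in $s$, vanishes at $s=0$, and equals $1-3Q$ at $s=3Q$. Hence $R_1+R_2\le0$, and \eqref{amgm} shows that $X=1$.

Suppose now that all $P^{(\ell)},Q^{(\ell)}$ are less than $1/2$. Since $X=1$, we have $R_1=\kappa s$ and $R_2=-\kappa s$. If $s>0$, then the second equation gives $t=3P$, and \eqref{st} gives $s=3Q$. It follows from \eqref{uv} that $u=v=1$. By induction, $A_1$ and $A_0$ agree with stars $S_j$ and $S_k$ up to $\mu_1'$-null sets. Here $j\ne k$, since $e>0$. Then $\mu_1'(S_k\setminus S_j)\ge\mu_1'(S_k)/2>0$, which contradicts $A_0\subset A_1$.

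Thus $s=0$. Since $R_1=0$ and $P<1/2$, also $t=0$. So $A$ and $B$ are contained in $S_n$ up to null sets, and $ab=c$ shows that they form a star pair.

\subsubsection{The bound $X\le2(1-\alpha)$}

Put $T:=2(1-\alpha)$, and suppose that $X>T$. Since $X\le1$, we have $\alpha>1/2$. As $\alpha=(1-P)\alpha_0+P\alpha_1$ and $P\le1/2$, it follows that
\begin{equation}\label{large}
 \alpha_0+\alpha_1\ge2\alpha>1.
\end{equation}
Lemma~\ref{lem:hoffman} applies to $\pi_1',\pi_2'$ with $K=3$, because $P^{(\ell)}Q^{(\ell)}\le1/9$. For the pair $A_0,B_1$ it gives
\begin{equation}\label{beta}
 \beta_1\le\frac{1-\alpha_0}{1+3\alpha_0}.
\end{equation}

Expanding $ab=(a_0+e)(b_0+f)$ and using \eqref{efh}, we find
\begin{align}
 X&\le Pu+(1-P)v+\frac fc\left(e-\frac{a_0}{3Q}\right),\label{lin1}\\
 X&\le(1-Q)u+Qv+\frac ec\left(f-\frac{b_0}{3P}\right)\le(1-Q)u+Qv+h.\label{lin2}
\end{align}
By \eqref{IH},
\[
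 Pu+(1-P)v\le T,\qquad (1-Q)u+Qv\le T-\tfrac23(\alpha_1-\alpha_0).
\]
Since $X>T$, we must have $a_0<3Qe$ and $b_0<3Pf$. Therefore $X<(1+3Q)(1+3P)h\le4h$. Together with \eqref{large} and \eqref{lin2}, this yields
\begin{equation}\label{hlarge}
 \alpha_1\beta_1\ge h>\max\left\{\frac{2-\alpha_0-\alpha_1}{4},\ \frac23(\alpha_1-\alpha_0)\right\}.
\end{equation}

First suppose that $\alpha_0\ge1/3$. Substituting \eqref{beta} in \eqref{hlarge} gives
\[
 \frac{2-\alpha_0}{5-\alpha_0}<\frac{\alpha_1}{1+3\alpha_0}<\frac{2\alpha_0}{9\alpha_0-1}.
\]
This implies $(7\alpha_0-2)(\alpha_0-1)>0$, which is false on $[1/3,1]$.

Next suppose that $\alpha_0<1/3$, so that $\alpha_1>2/3$. Since $Q\ge1/6$, \eqref{IH} gives
\[
 Qv\le\tfrac13(1-\beta_1)+2\bigl(Q-\tfrac16\bigr)(1-\alpha_0).
\]
Inserting this in \eqref{lin2}, along with $u\le2(1-\alpha_1)$ and $h\le\alpha_1\beta_1$, we obtain
\[
 3(X-T)\le3\alpha_0-2\alpha_1+(3\alpha_1-1)\beta_1.
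\]
By \eqref{beta}, the right side is at most
\[
 \frac{9\alpha_0^2+4\alpha_0-1+\alpha_1(1-9\alpha_0)}{1+3\alpha_0}.
\]
The numerator is affine in $\alpha_1\in[1-\alpha_0,1]$. Its values at the endpoints are $6\alpha_0(3\alpha_0-1)$ and $\alpha_0(9\alpha_0-5)$, and neither is positive. This contradicts $X>T$.

The bound $X\le2(1-\beta)$ follows by symmetry, and Lemma~\ref{lem:dependent} is proved.

\subsection{Adding the independent coordinates}

Put $K:=(1-4c)/(2c)$, so that
\begin{equation}\label{identity}
 2L_K(a,b)=1+(1-2a)(1-2b)-\frac{ab}{c},
\end{equation}
and define
\[
 \mathcal R:=\{(a,b)\in[0,1]^2: ab\le c,\ L_K(a,b)\ge0\}.
\]
By \eqref{identity}, $\mathcal R$ contains every point of $[0,1/2]^2$ with $ab\le c$. Also, $L_K(a,b)\ge0$ implies $a+b\le1$. If in addition $a\ge1/2$ or $b\ge1/2$, then \eqref{identity} gives
\begin{equation}\label{outer}
 ab\le c\bigl(1-2L_K(a,b)\bigr)\le c.
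\end{equation}

The inequality $ab\le c$ in the next lemma is a special case of the two-section inequality of Wu and Feng \cite[Section~2.3]{WF}. We give a proof that also settles equality. It starts with the same reduction to the boundary as theirs.

\begin{lem}\label{lem:independent}
Let $(a_1,b_0),(a_0,b_1)\in\mathcal R$ with $a_0\le a_1$ and $b_0\le b_1$. Let $p,q\in[0,1/2]$ with $pq\le c$, and define $a,b$ by \eqref{mix}. Then $(a,b)\in\mathcal R$. If $ab=c<1/4$, then either $(a_0,b_0)=(a_1,b_1)$, or $a_0=b_0=0$ and $a_1=b_1=1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:hoffman} gives $L_K(a,b)\ge0$. This suffices if $c=1/4$, so let $c<1/4$. If $a_0=a_1$, then $ab\le a_0b_1\le c$, and equality requires $b_0=b_1$. If $(a_0,a_1)=(0,1)$, then $b_0=0$ and $ab=pqb_1\le c$, and equality requires $b_1=1$. It remains to derive a contradiction from $0<a_1-a_0<1$ and $ab\ge c$.

Put $\rho:=2c/(1-2c)\in(0,1)$ and $k:=1-\rho$. The region $\mathcal R$ is given by $b\le\phi(a)$, where $\phi$ is the decreasing involution of $[0,1]$ determined by
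\[
 \phi(z)=\frac cz\quad(2c\le z\le1/2),\qquad \phi(1-s)=\frac{\rho s}{1-ks}\quad(0\le s\le1/2).
\]
By increasing $b_0,b_1,p,q$, we may assume that $b_0=\phi(a_1)$, $b_1=\phi(a_0)$, and $pq=c$. Then $0<b_1-b_0<1$. Along $pq=c$, the product $ab$ is convex in $p\in[2c,1/2]$. By symmetry we may therefore take $(p,q)=(1/2,2c)$.

Now \eqref{hoffman} gives $L_K(a,b)>0$, so $a,b<1/2$ by \eqref{outer}. In particular, $a_0<1/2$ and $a_1>2c$. With $b_1=\phi(a_0)$, the product $ab$ is convex in $a_0$ on $[2c,\min\{a_1,1/2\}]$. At the right endpoint it is at most $c$, trivially if $a_0=a_1$ and by \eqref{outer} if $a_0=1/2$. Hence, if $a_0>2c$, we can move $a_0$ to $2c$ and keep $ab\ge c$. Likewise, with $b_0=\phi(a_1)$, the product is convex in $a_1$ on $[2c,1/2]$ and is at most $c$ at $a_1=2c$. So if $a_1<1/2$, we can move $a_1$ to $1/2$.

We now have $a_1=1-s$ and $b_1=1-t$, where $s,t\in[0,1/2]$ are not both zero. Put $\xi:=s/(1-ks)$ and $\sigma:=s(1-kt)$. Then
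\[
 \frac{ab}{c}=\left(1-s+\frac{\rho t}{1-kt}\right)(1-t+\xi),
\]
and expansion gives
\begin{equation}\label{defect}
 (1-kt)\left(1-\frac{ab}{c}\right)=\rho(\xi-t)(\sigma-t)+kt(1-t-\sigma).
\end{equation}
Suppose that $t\le\sigma$. Since $\sigma\le\xi$, both terms on the right are nonnegative. The first is positive if $t=0$, and the second is positive if $t>0$. Suppose instead that $t>\sigma$. Since $1-t\ge t$, the right side is at least $(t-\sigma)(t-\rho\xi)$. This is positive, because $\rho\le(1-ks)(1-kt)$ gives $\rho\xi\le\sigma$. In both cases \eqref{defect} contradicts $ab\ge c$.
\end{proof}

We can now finish the proof. Order the coordinates so that those satisfying (a) come last. For the projections onto the other coordinates, Lemma~\ref{lem:dependent} applies. Since $a\le\alpha$ and $b\le\beta$ by Lemma~\ref{lem:sections}, every cross-intersecting pair there satisfies
\[
 ab\le c\cdot\min\{1,2(1-a),2(1-b)\}.
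\]
This implies $(a,b)\in\mathcal R$. Indeed, this is clear if $a,b\le1/2$. If, say, $a\ge1/2$, then \eqref{identity} gives $L_K(a,b)\ge b(2a-1)\ge0$.

Restore the coordinates satisfying (a) one at a time. At each step, independence gives \eqref{mix}, where $p,q$ are the marginals of the new coordinate. By Lemma~\ref{lem:independent}, the measures of all cross-intersecting pairs stay in $\mathcal R$. This proves \eqref{bound}. Under the additional hypotheses of the theorem, the equality statements of Lemmas~\ref{lem:dependent} and~\ref{lem:independent} show, by the same induction, that $ab=c$ only for star pairs. The converse is clear, and Theorem~\ref{main} follows.

\section{Proof of Theorem~\ref{mixture}}\label{sec:mixture}

A mixture of product measures with biases at most $1/3$ has full support and satisfies \eqref{cond} with $P=1/3$. The case of two mixtures is therefore covered by Theorem~\ref{main}, and sharpness was shown in Example~\ref{ex1}. So let $\mu_1$ be such a mixture, and let $\mu_2$ be a product measure as in Theorem~\ref{STT}. We compare each of them with the uniform measure.

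\subsection{A bound for one family}

For $k\in\mathbb Z$ and $0<u\le1$, put
\[
 \psi_k(u):=k-1+\frac{1}{2^ku},\qquad \psi(u):=\min_{k\in\mathbb Z}\psi_k(u).
\]
Since $\psi_{k+1}(u)-\psi_k(u)=1-1/(2^{k+1}u)$, we have $\psi=\psi_k$ on $[2^{-k-1},2^{-k}]$.

\begin{lem}\label{lem:one}
Let $\mu_1$ be a mixture as above, with all marginals at most $p$. Let $A\ne2^{[n]}$ be increasing, and let $u:=1-|A|/2^n$. Then $\mu_1(A)\le p\,\psi(u)$. If equality holds, then $A$ is empty, a star, or the intersection of two stars.
\end{lem}

\begin{proof}
We use induction on $n$, noting that $\mu_1'$ is a mixture of the same kind. For $n=0$, both sides vanish. Let $n\ge1$, and fix $k$ with $2^{-k-1}\le u\le2^{-k}$. Let $Z$ be a uniformly random member of the hereditary family $F:=2^{[n]}\setminus A$, and put $m_\ell:=\Pr(\ell\in Z)\le1/2$. With $m:=m_n$, the complements of $A_0$ and $A_1$ have densities
\[
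 u_0=2(1-m)u,\qquad u_1=2mu.
\]
After relabelling the coordinates, one of the following three cases occurs.

\smallskip
\emph{Case 1: $m=0$.} Here $S_n\subset A$, and
\[
 a\le p+a_0\le p\bigl(1+\psi_{k-1}(2u)\bigr)=p\,\psi_k(u).
\]
By full support, the first inequality is strict unless $A=S_n$.

\smallskip
\emph{Case 2: $m\ge1/4$.} Lemma~\ref{lem:sections} gives $a\le(2a_0+a_1)/3$. For $m\in[1/3,1/2]$, we use
\[
 \frac ap\le\frac{2\psi_k(u_0)+\psi_k(u_1)}3=k-1+\frac1{2^ku}\left(\frac1{3(1-m)}+\frac1{6m}\right).
\]
For $m\in[1/4,1/3]$, we use
\[
 \frac ap\le\frac{\psi_{k-1}(u_0)+\psi_k(u_0)+\psi_{k+1}(u_1)}3=k-1+\frac1{2^ku}\left(\frac1{2(1-m)}+\frac1{12m}\right).
\]
Each expression in large parentheses is convex in $m$ and equals $1$ at both ends of its interval. Hence $a\le p\,\psi_k(u)$.

Equality requires equality for both $A_0$ and $A_1$, so both have one of the three listed forms. As $A_0\subset A_1$, either $A$ has one of these forms too, or $A$ equals $S_i\cap S_j\cap S_n$ or $S_i\cap(S_j\cup S_n)$ with $i,j,n$ distinct. In the last two cases, Lemma~\ref{lem:sections} applied to the coordinate $i$ gives $a/p\le1/9<\psi(7/8)$ and $a/p\le5/9<\psi(5/8)$, respectively.

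\smallskip
\emph{Case 3: $0<m_\ell<1/4$ for all $\ell$.} Now $F$ contains $\emptyset$ and all singletons. Thus $n/(n+1)\le\mathbb E|Z|<n/4$, so $n\ge4$. Bessel's inequality, applied to the indicator of $F$ and the $\pm1$ coordinate functions, gives $u^2\sum_\ell(1-2m_\ell)^2\le u(1-u)$. Hence $u<1/2$ and $k\ge1$. The inequality $z/2>\frac43\ln z$, with $z=2^{1-k}/u$, now shows that
\begin{equation}\label{psilog}
 \psi_k(u)>\tfrac43\ln(1/u)+(k-1)\bigl(1-\tfrac43\ln2\bigr)\ge\tfrac43\ln(1/u).
\end{equation}

For $Y\subset[n]$, let $\pi_Y$ be the law of a random subset of $Y$ that contains each element independently with probability $1/3$. Put
\[
 \alpha_Y:=\pi_Y(A),\qquad D(Y):=|Y|\ln2-H(Z\cap Y),
\]
where $H$ is entropy with natural logarithms. We claim that
\begin{equation}\label{local}
 D(Y)\ge\tfrac94\alpha_Y.
\end{equation}
Since $Z\cap Y\in F$, Jensen's inequality gives
\[
 H(Z\cap Y)+\mathbb E\ln\pi_Y(Z\cap Y)\le\ln(1-\alpha_Y).
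\]
Here $\pi_Y(z)=(2/3)^{|Y|}2^{-|z|}$ for $z\subset Y$, and $\mathbb E|Z\cap Y|\le|Y|/4$. As $\ln\frac43-\frac14\ln2>\frac19$, we obtain
\[
 D(Y)\ge|Y|/9-\ln(1-\alpha_Y).
\]
It thus suffices to show that $g(\alpha_Y)\le|Y|/9$, where $g(z):=\frac94z+\ln(1-z)$. For $|Y|\ge4$, this follows from $\max g=\frac54-\ln\frac94<\frac49$. All members of $A$ have at least two elements, so $\alpha_Y=0$ for $|Y|\le1$, $\alpha_Y\le1/9$ for $|Y|=2$, and $\alpha_Y\le7/27$ for $|Y|=3$. In these cases $g(z)\le\frac54z$ is enough. This proves \eqref{local}.

Choose a bias vector $\bm r$ from the mixing distribution, and then put each $\ell$ into $Y$ independently with probability $3r^{(\ell)}$. Then $\mu_1=\mathbb E\,\pi_Y$ and $\Pr(\ell\in Y)\le3p$. We conclude by the argument of Shearer's lemma \cite{CGFS}. Let $Z_\ell$ be the indicator of $\ell\in Z$, and put
\[
 d_\ell:=\ln2-H(Z_\ell\mid Z_1,\dots,Z_{\ell-1})\ge0.
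\]
By the chain rule, $\sum_\ell d_\ell=\ln(1/u)$. Since conditioning does not increase entropy, we also have $D(Y)\le\sum_{\ell\in Y}d_\ell$. By \eqref{local} and \eqref{psilog},
\[
 a=\mathbb E\,\alpha_Y\le\tfrac49\,\mathbb E\,D(Y)\le\tfrac43\,p\ln(1/u)<p\,\psi(u).\qedhere
\]
\end{proof}

\subsection{The product of the two measures}

Let $A,B$ be nonempty, increasing, and cross-intersecting. Then $u:=1-|A|/2^n$ lies in $(0,1)$. Put $M:=\min\{1/2,1-u\}$. Lemma~\ref{lem:one} gives
\begin{equation}\label{afinal}
 a\le p_1\psi(u)\le p_1\min\{\psi_0(u),\psi_1(u)\}=\frac{p_1M}{u}.
\end{equation}
We claim that
\begin{equation}\label{bfinal}
 b\le\frac{p_2u}{M}.
\end{equation}
If $p_2\le1/2$, apply Lemma~\ref{lem:hoffman} to the uniform measure and $\mu_2$, with $K=(1-2p_2)/p_2$. This gives
\[
 b\le\frac{p_2u}{p_2+(1-2p_2)(1-u)},
\]
and the denominator is a convex combination of $1/2$ and $1-u$. If $p_2>1/2$, we lower the first bias to $1/2$, as in \cite{FFFLO,STT}. The original mass of each set is at most $2p_2$ times its new mass. Since $B$ is increasing, it follows that $b\le2p_2|B|/2^n$. No member of $B$ has its complement in $A$, so $|B|/2^n\le u$, and \eqref{bfinal} follows again.

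Multiplying \eqref{afinal} and \eqref{bfinal} gives $ab\le p_1p_2$. If equality holds, then $A$ is a star or the intersection of two distinct stars, by Lemma~\ref{lem:one}. The latter would give $a\le p_1/3$ and $b\le2p_2$, which is impossible. Hence $A=S_\ell$ for some $\ell$, and so $B\subset S_\ell$. Equality then forces $B=S_\ell$ and $p_1^{(\ell)}p_2^{(\ell)}=p_1p_2$. This proves Theorem~\ref{mixture}.

\section{Proof of Theorem~\ref{three}}\label{sec:three}

If $x_3,\dots,x_r$ are independent samples from $\mu_3,\dots,\mu_r$, then the law of $x_3\cap\dots\cap x_r$ has marginals $\prod_{i\ge3}\mu_i(S_\ell)$. Conditioning on all the sets $x_i\setminus\{\ell\}$ shows that this law is decreasing. The family of intersections of members of $U_3,\dots,U_r$ has measure at least $\prod_{i\ge3}\mu_i(U_i)$ under it. So we may assume that $r=3$.

Let $A,B,D$ be the three increasing families, and define $d,d_j$ and $g:=d-d_0$ for $D$ as in Section~\ref{sec:scheme}. Fix $c>0$ with $\prod_i\mu_i(S_\ell)\le c$ for all $\ell$. We show by induction that $abd\le c$. By the induction hypothesis, each of $a_0b_1d_1$, $a_1b_0d_1$, and $a_1b_1d_0$ is at most $c$.

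Let $\alpha,\beta,\delta$ be the uniform measures of $A_1,B_1,D_1$. Lemma~\ref{lem:sections} gives $efg\le c\alpha\beta\delta$ and $e\le(a_1-a_0)/2$, with similar bounds for $f,g$. As a polynomial in $e,f,g$, the difference $abd-efg$ has nonnegative coefficients. Therefore
\begin{equation}\label{triple}
 abd\le c\alpha\beta\delta+\tfrac14\bigl(a_0b_1d_1+a_1b_0d_1+a_1b_1d_0+a_0b_0d_0\bigr).
\end{equation}
This suffices if $a_0=b_0=d_0=0$. If $a_0>0$, then $B_1,D_1$ are cross-intersecting, so $\beta+\delta\le1$ and $\beta\delta\le1/4$. The analogous statements hold for $b_0$ and $d_0$. Thus, if one or two of $a_0,b_0,d_0$ are positive, \eqref{triple} gives $abd\le3c/4$. If all three are positive, then $\alpha\beta\delta\le1/8$, and \eqref{triple} suffices unless $a_0b_0d_0>c/2$.

In this last case, let $s\ge t\ge z\ge1$ be the ratios $a_1/a_0$, $b_1/b_0$, $d_1/d_0$ in decreasing order. Then $a_0b_0d_0\,st\le c$, so $t^2<2$, and
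\[
 abd\le a_0b_0d_0\,\frac{(1+s)(1+t)(1+z)}8\le c\,\frac{(1+t)^3}{8t^2}\le c.
\]
The last step holds because $(1+t)^3-8t^2=(t-1)(t^2-4t-1)\le0$ on $[1,\sqrt2]$. This proves Theorem~\ref{three}.

\end{document}
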